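# Bose-Einstein condensation of an interacting gas in the three-sphere: analytical results for the critical region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how pair interactions change the finite size rounding of Bose-Einstein condensation in the three-sphere and in every other compact homogeneous three-manifold. The pair potential is smooth, of either sign, and of order $N^{-2/3}$ in units of the level spacing. At this strength it is not a perturbation in the critical region $|T/T_c-1|=O(N^{-1/3})$. Throughout that region we prove an expansion of the canonical specific heat with explicit terms of order $N$, $N^{2/3}$ and $N^{1/3}$, and a remainder $O(N^\eta)$ for every $\eta>0$. We also obtain the chemical potential and, for potentials of positive type, the grand-canonical results. The specific heat peak survives every such interaction. Every non-constant potential, however weak, lifts the canonical specific heat above the $T^{3/2}$ law at some temperatures, which the ideal gas does not do at order $N^{2/3}$.

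## 1. Introduction

An ideal Bose gas in three dimensions condenses at a temperature $T_c$ fixed by its density. In the thermodynamic limit its specific heat has a cusp at $T_c$. Below $T_c$ it follows the law $C=c_0N(T/T_c)^{3/2}$, where $c_0=15\zeta(5/2)/(4\zeta(3/2))$.

With finitely many particles the cusp is rounded over a critical region of relative width $N^{-1/3}$, and its shape depends on the container and on the ensemble. Noronha and Toms [1] studied this rounding for the grand-canonical ideal gas in the three-sphere and in a slab. They found the first Taylor coefficients of the chemical potential and the specific heat at one temperature of the critical region. They ended by asking how interactions would affect these results.

Our aim is to answer that question for the three-sphere, over the whole critical region and with proved error bounds. The same argument covers flat tori and all other compact homogeneous three-manifolds. We take a smooth pair potential whose range is comparable with the size of the system. It is $N^{1/3}$ times stronger than in the usual mean-field scaling, which is the strength at which it alters the rounding at leading order. The main result is equation (14). Its grand-canonical counterpart (19) reduces to the three-sphere results of [1] when the potential vanishes.

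The difficulty is one of precision. Apart from a trivial shift, the interaction changes the logarithm of the partition function by $O(1)$, on a background of order $N$, and we need two derivatives of this change. In section 2 we show that a time-independent auxiliary field reproduces the partition function with relative error $O(1/N)$, and we expand the resulting one-particle problem to the same accuracy. This is accurate enough for the expansion to be differentiated, which we do in section 3.

Finite size scaling of the ideal gas goes back to Barber and Fisher [2]. Its leading scaling functions, including the specific heat in both ensembles, were found by Kocharovsky, Kocharovsky and Tarasov [3,4]; for rigorous results on its fluctuations see [5,6]. Interactions in the finite canonical gas have been treated by first order perturbation theory [7,8]. The closest rigorous works are those of Lewin, Nam and Rougerie [9] and of Fröhlich, Knowles, Schlein and Sohinger [10]. At our coupling strength, they proved that the grand-canonical relative partition function and the density matrices converge to those of a classical Hartree field. We use the auxiliary field and Brownian loop representation that underlies [10]. The classical limit has since been extended to attractive potentials with a particle number cutoff [11] and to the local $\Phi^4_3$ theory [12], and a canonical version was proved in one dimension [13]. Those limit theorems do not determine the specific heat. To our knowledge, its critical scaling function has not previously been derived for an interacting gas in three dimensions.

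## 2. The partition function

### 2.1 The model

Let $M$ be a compact connected homogeneous Riemannian three-manifold of volume $V$. The gas occupies $M$ magnified by a factor $a$, and $\hbar=k_B=1$. Let $f_k$ be real orthonormal eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Put $h=-\Delta+r$, where $r$ is one sixth of the scalar curvature. In the unit three-sphere $r=1$, and $h$ has eigenvalues $n^2$ with degeneracy $n^2$, as in [1]. For $N$ particles of mass $m$, define

$$
x=\frac{\beta}{2ma^2},\qquad \kappa=\frac{V}{(4\pi)^{3/2}},\qquad \alpha=\kappa\,\zeta(3/2),\qquad N=\alpha x_c^{-3/2}. \tag{1}
$$

Thus $x_c/x=T/T_c$, where $T_c$ is the bulk critical temperature of the ideal gas.

The Hamiltonian of $n$ bosons is

$$
H_n=\frac1{2ma^2}\Big[\sum_i h_i+x_c\sum_{i<j}v(y_i,y_j)\Big],\qquad v(y,y')=\sum_{k\ge0}v_kf_k(y)f_k(y'). \tag{2}
$$

The real numbers $v_k$ depend only on $\lambda_k$ and decay faster than any power of it. In the three-sphere, every smooth function of the distance has this form. We assume nothing about the size or sign of $v$.

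By homogeneity $v(y,y)$ is a constant $v_d$. With $\gamma=v_0/V$ and $\rho_k=\sum_if_k(y_i)$,

$$
\sum_{i<j}v(y_i,y_j)=\tfrac12\gamma n^2-\tfrac12v_dn+W,\qquad W=\tfrac12\sum_{k\ge1}v_k\rho_k^2 .
$$

The first two terms are constant at fixed $n$. We therefore study

$$
Z_n(x,g)=\operatorname{Tr}\exp\big(-xH^0-gx^2W\big),\qquad H^0=\sum_i h_i, \tag{3}
$$

where the trace is over symmetric functions. The physical value of $g$ is $x_c/x$. The critical region is the set of temperatures on which

$$
u=xN-\alpha x^{-1/2}=xN\big[1-(T/T_c)^{3/2}\big] \tag{4}
$$

stays bounded as $N\to\infty$. In it $x\asymp N^{-2/3}$. Below, $B$ and $c$ are positive constants that may change from line to line. They may depend on $M$, $v$ and the bounds imposed on the scaled variables, but not on $N$.

### 2.2 Reduction to a static field

Let $\langle\cdot\rangle$ be the Feynman-Kac probability measure on paths of $n$ free bosons, with imaginary time $\tau\in[0,1]$ measured in units of $x$. Write $\bar\rho_k=\int_0^1\rho_k(\tau)\,d\tau$. Then $Z_n(x,g)=Z_n(x,0)\langle e^{-gS-gD}\rangle$, where

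$$
S=\frac{x^2}2\sum_{k\ge1}v_k\bar\rho_k^2,\qquad D=\frac{x^2}4\sum_{k\ge1}v_k\iint\big(\rho_k(\tau)-\rho_k(\tau')\big)^2d\tau\,d\tau' .
$$

Dropping $D$ gives the static approximation [14]. Let $\xi_k$ be independent standard real Gaussian variables, with expectation $\mathbb E$, and set $\sigma=\sum_{k\ge1}\sqrt{-v_k}\,\xi_kf_k$. This complex field is smooth and has spatial mean zero, and all its $C^d$ norms have Gaussian tails. Gaussian integration gives

$$
\tilde Z_n(x,g):=Z_n(x,0)\langle e^{-gS}\rangle=\mathbb E\operatorname{Tr}\exp\Big(-x\sum_i\big(h_i+\sqrt g\,\sigma(y_i)\big)\Big). \tag{5}
$$

We bound $D$ by a Gaussian domination argument in the manner of [15]. For $F=s\rho_k$, with $s$ real, and $\tau>\tau'$, put $\bar\tau=\tau-\tau'$. Then

$$
Z_n(x,0)\big\langle e^{F(\tau)-F(\tau')}\big\rangle=\operatorname{Tr}\big(e^{-(1-\bar\tau)xH^0}\,e^Fe^{-\bar\tau xH^0}e^{-F}\big).
$$

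We have $e^FH^0e^{-F}=H^0-|\nabla F|^2+(2\nabla F\cdot\nabla+\Delta F)$, and the operator in parentheses is skew-adjoint. The Trotter formula and Hölder's inequality for Schatten norms therefore give

$$
\big\|e^Fe^{-\bar\tau xH^0}e^{-F}\big\|_{1/\bar\tau}\le e^{x\|\nabla F\|_\infty^2}\,Z_n(x,0)^{\bar\tau}.
$$

Apply Hölder's inequality once more, and use $\|\nabla F\|_\infty^2\le s^2n\|\nabla f_k\|_\infty^2$. The variable

$$
X=\frac{\rho_k(\tau)-\rho_k(\tau')}{\sqrt{xn}\,\|\nabla f_k\|_\infty}
$$

then satisfies $\langle e^{sX}\rangle\le e^{s^2}$ for all real $s$. Averaging over a Gaussian $s$ of variance $1/4$ gives $\langle e^{X^2/8}\rangle\le\sqrt2$. Jensen's inequality in $k,\tau,\tau'$ now yields

$$
\big\langle e^{g|D|/\delta}\big\rangle\le\sqrt2,\qquad \delta=2gx^3n\sum_{k\ge1}|v_k|\,\|\nabla f_k\|_\infty^2 .
$$

If $0<\delta\le1/2$, convexity gives $e^{g|D|}-1\le2\delta\,e^{g|D|/2\delta}$. By the Cauchy-Schwarz inequality,

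$$
|Z_n(x,g)-\tilde Z_n(x,g)|\le3\delta\,\big[Z_n(x,0)\,\tilde Z_n(x,2g)\big]^{1/2}. \tag{6}
$$

If all $v_k\ge0$, then $S,D\ge0$, and for every $n$

$$
0\le\tilde Z_n(x,g)-Z_n(x,g)\le\delta Z_n(x,0). \tag{7}
$$

In the critical region $\delta=O(x^{3/2})=O(1/N)$.

### 2.3 Expansion for large system size

For a fixed smooth complex field $\sigma$ of mean zero, the ideal gas in the potential $\sigma$ has the generating function

$$
\Xi(z,\sigma)=\exp\sum_{j\ge1}\frac{K(jx)}j,\qquad K(t)=\operatorname{Tr}e^{-t(h+z+\sigma)} .
$$

Its $n$-particle partition function is $\frac{x}{2\pi i}\int e^{xzn}\,\Xi\,dz$, taken along a vertical segment $|\operatorname{Im}z|\le\pi/x$. We remove the large terms by defining

$$
R(x)=\kappa\zeta(5/2)x^{-3/2},\qquad G_x(z,\sigma)=e^{-R(x)+\alpha zx^{-1/2}}\,\Xi(z,\sigma).
$$

Appendix A proves two estimates for $0<x\le1$. The first holds whenever $r+\operatorname{Re}(z+\sigma)$ is bounded below by a fixed positive number:

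$$
\log G_x=-\log\det(h+z+\sigma)+x^{1/2}\omega+O(\Lambda^dx^{3/2}). \tag{8}
$$

Here $\det$ is the zeta-regularized determinant, $d$ is a fixed integer, $\Lambda=1+|z|+\|\sigma\|_{C^d}$, and

$$
\omega=\tfrac12\kappa\zeta(1/2)\Big(z^2+\frac1V\int_M\sigma^2\Big)+\omega_0 .
$$

The constant $\omega_0$ depends only on $M$ and will drop out of the results.

The second estimate holds for $z=1-r+b+i\theta$, with any $b\ge\|\operatorname{Re}\sigma\|_\infty$ and $|\theta|\le\pi/x$:

$$
|G_x|\le\mathcal B:=\exp\big[B(1+b+\|\sigma\|_\infty)^{3/2}-c|\theta|^{3/2}\big]. \tag{9}
$$

Letting $x\to0$ shows that $|\det(h+z+\sigma)|^{-1}\le\mathcal B$ for all $\theta$. It follows, with a larger $d$, that

$$
\Big|G_x-\frac{1+x^{1/2}\omega+x\omega^2/2}{\det(h+z+\sigma)}\Big|\le B\,\mathcal B\,\Lambda^dx^{3/2}. \tag{10}
$$

Indeed, when $x^{1/2}$ is smaller than a suitable inverse power of $\Lambda$, this is Taylor's formula applied to (8). Otherwise it follows by bounding each term separately with (9).

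Now use the random field $\sqrt g\,\sigma$ of (5), with $0\le g\le g_0$, and choose $b=\sqrt{g_0}\|\operatorname{Re}\sigma\|_\infty$. The exponent $3/2$ in (9) is smaller than $2$. Hence $\mathcal B\Lambda^d|e^{zu}|$ is integrable over both $\theta$ and $\sigma$, and we may define

$$
p_j(u,g)=\mathbb E\,\frac1{2\pi i}\int_{\operatorname{Re}z=1-r+b}\frac{\omega^j}{j!}\,\frac{e^{zu}\,dz}{\det(h+z+\sqrt g\,\sigma)},\qquad p=p_0, \tag{11}
$$

with $\omega$ evaluated at $\sqrt g\,\sigma$. By Cauchy's theorem the value does not depend on the choice of $b$. These functions are entire in $u$ and smooth in $\sqrt g$ (Appendix A), and $p>0$ for real $u$ (Appendix C).

Integrating (10) expands $\tilde Z_n$. The part $|\theta|>\pi/x$ of (11) is smaller than any power of $x$. In particular, $Z_n(x,0)$ and $\tilde Z_n(x,2g)$ are $O(xe^R)$, so (6) transfers the expansion to the true partition function:

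$$
Z_n(x,g)=xe^{R(x)}\big[p+x^{1/2}p_1+xp_2+O(x^{3/2})\big]. \tag{12}
$$

The $p_j$ are evaluated at $(xn-\alpha x^{-1/2},g)$, and the estimate is uniform when these arguments are bounded.

## 3. Critical region temperature expansions

### 3.1 The canonical ensemble

The specific heat is $C=x^2\frac{d^2}{dx^2}\log Z_N(x,x_c/x)$. Appendix B shows that (12) may be differentiated twice in this way, and that its remainder contributes $O(N^\eta)$ to $C$ for every $\eta>0$.

At fixed $N$ we have

$$
x^2R''=c_0\Big(N-\frac ux\Big),\qquad xu'=\tfrac32\alpha x^{-1/2}+u,\qquad x^2u''=-\tfrac34\alpha x^{-1/2},\qquad xg'=-g,
$$

and

$$
g=\frac T{T_c}=1-\frac{2u}{3\alpha}x^{1/2}+O(x). \tag{13}
$$

Write $\ell=\log p$, denote partial derivatives by subscripts, and evaluate all functions at $g=1$. The chain rule gives our main result.

*For every potential of the form (2) and every $\eta>0$, uniformly for bounded $u$,*

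$$
\boxed{\,C=c_0N+x^{-1}\Phi(u)+x^{-1/2}\Phi_1(u)+O(N^\eta)\,} \tag{14}
$$

*where*

$$
\Phi=\tfrac94\alpha^2\ell_{uu}-c_0u,\qquad
\Phi_1=\tfrac94\alpha^2\Big(\frac{p_1}p\Big)_{uu}+3\alpha\Big(u\ell_{uu}-\tfrac14\ell_u-\ell_{ug}-\tfrac12u\ell_{uug}\Big). \tag{15}
$$

The functions $\Phi$ and $\Phi_1$ do not depend on $N$, and they contain the interaction to all orders.

We measure the chemical potential $\mu$ from its mean-field value by setting

$$
\epsilon=-2ma^2\mu+x_c(\gamma N-v_d/2). \tag{16}
$$

For $v=0$ this is the variable $\epsilon$ of [1]. In the canonical ensemble, $\mu$ is the free energy cost of adding one particle at fixed potential. Adding a particle increases $u$ by $x$, so (12) gives

$$
\epsilon=\ell_u(u,1)+O(N^{-1/3}). \tag{17}
$$

### 3.2 The grand-canonical ensemble

In this subsection we assume either that all $v_k\ge0$ and $\gamma>0$, or that $v=0$. Now $N$ is the mean particle number. With $\epsilon$ as in (16) and $g=x_c/x$, put

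$$
\mathcal Z(x,\epsilon)=\sum_{n\ge0}e^{-x\epsilon(n-N)-gx^2\gamma(n-N)^2/2}\,Z_n(x,g).
$$

The mean number equals $N$ exactly when $\epsilon$ minimizes the convex function $\log\mathcal Z$. The minimum is $-\beta$ times the Helmholtz free energy, up to a term linear in $x$. Thus $C=x^2\frac{d^2}{dx^2}\min_\epsilon\log\mathcal Z$.

Suppose $\gamma>0$. The weight in the sum is at most $Be^{-(1-r)x(n-N)}$. At $z=1-r$ the ideal gas has mean particle number $O(x^{-3/2})$. By (7) and (8), replacing $Z_n$ by $\tilde Z_n$ therefore changes $\mathcal Z$ by $O(x^{3/2}e^R)$. Next insert

$$
e^{-\epsilon s-g\gamma s^2/2}=\frac1{\sqrt{2\pi g\gamma}}\int e^{(z-\epsilon)^2/(2g\gamma)}e^{-zs}\,d\theta,\qquad z=1-r+i\theta,\quad s=x(n-N).
$$

The sum over $n$ becomes $e^{R+zu}G_x(z,\sqrt g\,\sigma)$. Since $\sigma$ is imaginary, $|G_x|$ is bounded for all $\theta$, and the Gaussian factor provides the decay in $\theta$. The argument of section 2.3 then gives

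$$
\mathcal Z=e^R\big[P+x^{1/2}P_1+xP_2+O(x^{3/2})\big],\qquad
P=\int p(u+s,g)\,e^{-\epsilon s-g\gamma s^2/2}\,ds, \tag{18}
$$

where $P_1$ and $P_2$ are smooth functions of $u,\epsilon,g$. For $v=0$ and $\epsilon>-r$, equation (18) follows directly from (8), with $P=e^{\epsilon u}/\det(h+\epsilon)$.

Because $p>0$ everywhere, $\log P$ has positive second derivative in $\epsilon$. It tends to $+\infty$ at both ends of the range of $\epsilon$. So it has a unique nondegenerate minimum, and we define

$$
\psi(u)=\min_\epsilon\log P\big|_{g=1}.
$$

Differentiation of $P=\int p(u')e^{-\epsilon(u'-u)-\gamma(u'-u)^2/2}du'$ shows that the minimizer is $\psi'(u)$.

Put $t=x_c^{-1/2}(x/x_c-1)$. By Appendix B, $\log\mathcal Z-R$ differs from $\log P|_{g=1}$ by $O(x^{1/2})$, together with its first two derivatives in $t$ and $\epsilon$. The implicit function theorem gives the same accuracy for the minimizer and for the second $t$-derivative of the minimum. Finally, $u=\frac32\alpha t+O(x^{1/2})$ with all its derivatives. We conclude that, *uniformly for bounded $u$,*

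$$
C=c_0N+x^{-1}\big[\tfrac94\alpha^2\psi''(u)-c_0u\big]+O(N^{1/3}),\qquad \epsilon=\psi'(u)+O(N^{-1/3}). \tag{19}
$$

### 3.3 The shape of the specific heat curve

We return to the canonical ensemble and to an arbitrary potential. Let $q(u)=e^{ru}p(u,1)$, so that $(\log q)''=\ell_{uu}$. Appendix C gives the bounds

$$
\log q(u)\le B(1+u^2)\quad(u\ge0),\qquad
\tfrac94\alpha^2\log q(u)\le-\big(\tfrac45c_1+o(1)\big)\frac{|u|^3}6\quad(u\to-\infty), \tag{20}
$$

where $c_1=9\zeta(3/2)^2/(8\pi)$.

If $\Phi$ were bounded below for $u\ge0$, integrating (15) twice would make $\log q$ grow at least cubically, contrary to (20). If it were bounded below for $u\le0$, we would have $\frac94\alpha^2\log q\ge-c_0|u|^3/6-O(u^2)$. This also contradicts (20), because $\frac45c_1>1.95>c_0$.

Thus $\Phi$ is unbounded below on both sides. Being real analytic, it has a strict local maximum at some $u_*$. By (13) and (14), *for every potential and all large $N$ the specific heat has a local maximum with*

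$$
\frac{T_{\max}}{T_c}=1-\frac{2u_*+o(1)}{3\alpha}\,x_c^{1/2},\qquad C_{\max}=c_0N+\frac{\Phi(u_*)}{x_c}+O(N^{1/3}). \tag{21}
$$

The interaction does change the curve qualitatively. By (4), equation (14) can be written as

$$
C-c_0N(T/T_c)^{3/2}=\tfrac94\alpha^2x^{-1}(\log q)''(u)+O(N^{1/3}).
$$

Appendix C shows that $\log q$ is concave when $v$ is constant. It also shows that for every other $v$ there is no half-line $[u_0,\infty)$ on which $\log q$ is concave.

*For constant $v$, including the ideal gas, $C\le c_0N(T/T_c)^{3/2}+O(N^{1/3})$ throughout the critical region. For every non-constant $v$, there are arbitrarily large fixed values of $u$ at which $C$ exceeds $c_0N(T/T_c)^{3/2}$ by a positive multiple of $N^{2/3}$.*

### 3.4 The three-sphere

Here $\alpha=\sqrt\pi\,\zeta(3/2)/4$. The Green function of $h+z$ at geodesic distance $\chi$ is

$$
\mathcal G_z(\chi)=\frac{\sinh(\sqrt z(\pi-\chi))}{4\pi\sin\chi\,\sinh(\pi\sqrt z)},
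$$

and, as in [1],

$$
U(z):=\partial_z\log\det(h+z)=-\tfrac12\pi\sqrt z\coth(\pi\sqrt z).
$$

For $v=0$, equation (19) holds with $\psi'=\epsilon_0(u)$, where $U(\epsilon_0)=u$. At the temperature $T_0$ where $\epsilon=0$, we have $u=-1/2$ and $\psi''=-6/\pi^2$ to leading order. Hence

$$
\frac CN=c_0+\Big(\frac{c_0}{2\alpha}-\frac{27\alpha}{2\pi^2}\Big)x_c^{1/2}+O(x_c)\simeq1.93-0.79\,N^{-1/3},
$$

in agreement with [1].

The first correction for a weak potential is also explicit. For $\epsilon>-1$, the function $P$ is the Gaussian average of $e^{(\epsilon+i\theta)u}/\det(h+\epsilon+i\theta+\sigma)$, where $\theta$ has variance $\gamma$. The field $i\theta+\sigma$ has covariance $-v$. Expanding to second order in this field gives

$$
\log P=\epsilon u-\log\det(h+\epsilon)-J(\epsilon)-\tfrac12\gamma\big(u-U(\epsilon)\big)^2+O(v^2),
$$

$$
J(z)=\frac12\iint v\,\mathcal G_z^2=\frac\pi4\int_0^\pi v(\chi)\,\frac{\sinh^2(\sqrt z(\pi-\chi))}{\sinh^2(\pi\sqrt z)}\,d\chi .
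$$

Here $O(v^2)$ refers to multiplying a fixed $v$ by a small factor. The first order change in $\psi$ is therefore $-J(\epsilon_0(u))$, which determines the change in both quantities in (19). For example, $\psi'$ vanishes at $u=-1/2+J'(0)+O(v^2)$, so that

$$
\frac{T_0}{T_c}=1+\frac{x_c^{1/2}}{3\alpha}\Big[1+\frac1{6\pi}\int_0^\pi v(\chi)\,\chi(\pi-\chi)^2(2\pi-\chi)\,d\chi+O(v^2)\Big]+O(x_c). \tag{22}
$$

A weak repulsive potential of positive type thus raises $T_0$.

## 4. Conclusion

We have obtained the specific heat and chemical potential of an interacting Bose gas throughout the critical region of a compact homogeneous space. The canonical specific heat, a quantity of order $N$, is determined up to $O(N^\eta)$ for every smooth potential. The peak persists, and an excess over the $T^{3/2}$ law at order $N^{2/3}$ distinguishes every non-constant interaction from the ideal gas.

The proof relies on a smooth potential at the scaling (2), and on compactness. It does not cover a contact interaction of fixed scattering length or the interacting infinite slab. We have also not shown that the peak is unique.

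## Appendix A. The sums $\Xi$

Let $A=h+z+\sigma$, and assume $r+\operatorname{Re}(z+\sigma)\ge c$, so that $\|e^{-tA}\|\le e^{-ct}$. The first heat coefficients [16] are

$$
\kappa_0=\kappa,\qquad \kappa_1=-\kappa z,\qquad \kappa_2=\tfrac12\kappa\Big(z^2+\frac1V\int\sigma^2\Big)+\text{const}.
$$

For $j=0,1,2$ we have

$$
\Big|\partial_t^j\Big(K(t)-\sum_{l\le2}\kappa_lt^{l-3/2}\Big)\Big|\le B\Lambda^dt^{3/2-j}\quad(t\le1),\qquad |\partial_t^jK(t)|\le B\Lambda^de^{-ct}\quad(t\ge1). \tag{A.1}
$$

To see the polynomial dependence on $\Lambda$, take the usual heat parametrix $E(t)$ of sufficiently high fixed order [17]. Its coefficients solve transport equations and are polynomial in $z+\sigma$. The error $\mathcal E=(\partial_t+A)E$ and its first two $t$-derivatives have trace norm at most $B\Lambda^dt^2$ for $t\le1$. The first bound in (A.1) follows from

$$
e^{-tA}=E(t)-\int_0^te^{-t'A}\mathcal E(t-t')\,dt' .
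$$

The second follows on writing $e^{-tA}=e^{-(t-1)A}e^{-A}$.

To prove (8), choose $e_0,e_1,e_2$ with $e^{-t}\sum_le_lt^l=\sum_l\kappa_lt^l+O(t^3)$, and put

$$
F(t)=t^{-1}\Big(K(t)-e^{-t}\sum_{l\le2}e_lt^{l-3/2}\Big).
$$

By (A.1), $|F^{(j)}|\le B\Lambda^dt^{1/2-j}$ for $t\le1$, and these derivatives decay exponentially for $t\ge1$. A direct bound on $[0,x]$ and the trapezoidal rule on $[x,\infty)$ give

$$
x\sum_{j\ge1}F(jx)=\int_0^\infty F\,dt+O(\Lambda^dx^{3/2}).
$$

The subtracted terms contribute $\sum_le_lx^{l-3/2}\operatorname{Li}_{5/2-l}(e^{-x})$ to $\log\Xi$. We expand them with Robinson's formula [18],

$$
\operatorname{Li}_s(e^{-x})=\Gamma(1-s)x^{s-1}+\sum_{j\ge0}\zeta(s-j)\frac{(-x)^j}{j!},
$$

and obtain

$$
\log\Xi=\sum_{l\le2}\kappa_l\,\zeta(5/2-l)\,x^{l-3/2}+\Big[\int_0^\infty F\,dt+\sum_{l\le2}e_l\Gamma(l-3/2)\Big]+O(\Lambda^dx^{3/2}).
$$

The bracket is the analytic continuation of $\int_0^\infty t^{s-1}K\,dt$ to $s=0$, which is $-\log\det A$. This proves (8).

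It also shows that $\log\det A$ is holomorphic in $z$ and $\sigma$, and is $O(\Lambda^d)$. Cauchy estimates on discs of radius $c/(2+2\|\sigma\|_\infty)$ then bound its derivatives in $z$, and in the amplitude of $\sigma$, by powers of $\Lambda$. This justifies the differentiations of (11) and (18).

To prove (9), write $K(t)$ as an integral over Brownian loops of duration $t$. The loop measure has total mass $K_0(t)=\operatorname{Tr}e^{t\Delta}$, and the integrand is $e^{-(1+b)t-I}$, where $I$ is the time integral of $i\theta+\sigma$ along the loop. By homogeneity, the position of the loop at any time is uniformly distributed. So $\operatorname{Re}I$ has mean zero, and $|\operatorname{Re}I|\le bt$. Convexity bounds the mean of $e^{-\operatorname{Re}I}$ by $\cosh bt$. Therefore

$$
\operatorname{Re}K(t)\le K_0(t)e^{-(1+b)t}\cosh bt\le K_0(t)e^{-t}\big[1-bt+\min(b^2t^2,bt)\big]. \tag{A.2}
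$$

Set $t=jx$, divide by $j$ and sum. The three terms contribute as follows.

- By (8), the first gives $R-\alpha(1-r)x^{-1/2}+O(1)$.
- Since $K_0e^{-t}=\kappa t^{-3/2}+O(\min(t^{-1/2},t^{-3/2}))$, the second gives $-\alpha bx^{-1/2}+O(b)$.
- The third is at most $B\int_0^\infty t^{-3/2}\min(b^2t,b)\,dt=4Bb^{3/2}$.

This proves (9) without the term in $\theta$, and does so for all real $\theta$. It suffices when $|\theta|\le2L$, where $L=1+b+\|\sigma\|_\infty$.

Now let $2L<|\theta|\le\pi/x$ and $t\le\pi/|\theta|$. Every loop has $|\theta|t/2\le|\operatorname{Im}I|\le3\pi/2$, so $1-\cos\operatorname{Im}I\ge c\theta^2t^2$. The modulus of the integrand is at least $e^{-\pi}$, and $K_0(t)\ge ct^{-3/2}$. We may therefore subtract $c\theta^2t^{1/2}$ from the right side of (A.2). The total gain is

$$
c\,\theta^2x^{1/2}\sum_{j\le\pi/(x|\theta|)}j^{-1/2}\ge c|\theta|^{3/2},
$$

which completes the proof of (9).

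## Appendix B. Differentiation of the expansions

Use the variable $t=x_c^{-1/2}(x/x_c-1)$ and, in the grand-canonical case, also $\epsilon'=x\epsilon/x_c$. Let $\mathcal F=e^{-\hat R}Z_N$ with $\hat R=R+\log x$, or $\mathcal F=e^{-\hat R}\mathcal Z$ with $\hat R=R$. By (12) and (18), $\mathcal F=\mathcal P+O(x_c^{3/2})$ on real compact sets. Here $\mathcal P$ is the displayed three-term sum. It is bounded away from zero for large $N$, and each of its derivatives is bounded uniformly in $N$.

Both partition functions are sums of exponentials of real affine functions of $t$ and $\epsilon'$. They are therefore holomorphic, and their moduli are bounded by their values at the real parts of the variables. Since $\partial_t\hat R$ is real on the real axis and $\partial_t^2\hat R=O(x_c^{-1/2})$,

$$
\hat R(t)-\operatorname{Re}\hat R(t+i\tau)=O(\tau^2x_c^{-1/2}).
$$

Hence $\mathcal F$ is bounded in a complex neighbourhood of radius $x_c^{1/4}$ of any real compact set in its domain. By Cauchy's estimate, $\|\mathcal F-\mathcal P\|_{C^k}\le B_kx_c^{-k/4}$ for every $k$.

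The interpolation inequality $\|f\|_{C^2}\le B_k\|f\|_\infty^{1-2/k}\|f\|_{C^k}^{2/k}$ on a fixed ball now gives

$$
\|\mathcal F-\mathcal P\|_{C^2}\le B_kx_c^{1-3/k}.
$$

The same bound holds for $\log\mathcal F-\log\mathcal P$. Since $x^2\partial_x^2=x^2x_c^{-3}\partial_t^2$, the resulting error in $C$ is $O(x_c^{-3/k})$, with $k$ arbitrary. The change of variables from $(t,\epsilon')$ to $(t,\epsilon)$ is uniformly smooth, so the estimate also holds in the latter variables.

## Appendix C. The function $p$

### C.1 A classical field formula

Let $w_k$, $k\ge1$, be independent complex Gaussian variables with $\mathbb E|w_k|^2=1$, and let $\varphi=\sum_{k\ge1}\lambda_k^{-1/2}w_kf_k$. With $\Pi$ a spectral cutoff, define

$$
\mathcal M=m_0+\sum_{k\ge1}\frac{|w_k|^2-1}{\lambda_k},\qquad \varrho_k=\lim_{\Pi\to1}\int f_k|\Pi\varphi|^2 .
$$

Both limits exist in mean square because $\sum\lambda_k^{-2}<\infty$. Homogeneity gives $\mathbb E\varrho_k=0$, and $\mathbb E\varrho_k^2\le B\|f_k\|_\infty^2$. Adding a condensate $\sqrt\nu f_0$ to $\varphi$ produces the density modes and interaction energy

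$$
\varrho_k(\nu)=\varrho_k+2\sqrt{\frac{\nu}{V\lambda_k}}\operatorname{Re}w_k,\qquad Y(\nu)=\frac12\sum_{k\ge1}v_k\,\varrho_k(\nu)^2 .
$$

We claim that, for constants $A_0>0$ and $m_0$ depending only on $M$,

$$
q(u,g):=e^{ru}p(u,g)=A_0\,\mathbb E\big[\mathbf 1_{\{\mathcal M<u\}}\,e^{-gY(u-\mathcal M)}\big]. \tag{C.1}
$$

Thus $q$ is the partition function of the Hartree field of [9,10] at fixed renormalized mass $u$.

Suppose first that $v_k\ge0$ for $k\ge1$. Let $Q=z+\sigma$, where $\operatorname{Re}z=1$ and $\sigma=\sum\sigma_kf_k$ is imaginary with mean zero. Put $\mathcal G=(1-\Delta)^{-1}$. With a cutoff, Gaussian integration gives

$$
\int_0^\infty d\nu\;\mathbb E\,e^{-z(\nu+\mathcal M-m_0)-\sum\sigma_k\varrho_k(\nu)}=\frac{\prod_k\lambda_ke^{z/\lambda_k}}{\det\big(\Pi(-\Delta+Q)\Pi\big)}, \tag{C.2}
$$

where the product runs over the retained excited modes. The left side converges as the cutoff is removed, since $e^{-\mathcal M}$ stays bounded in $L^2$.

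We have $\operatorname{Tr}\Pi\mathcal G\sigma=0$, and the regularized Fredholm determinant $\det_2$ is continuous in Hilbert-Schmidt norm [19]. So the right side of (C.2) tends to $1/\det_2(1+\mathcal G(Q-1))$ times the exponential of a real affine function of $z$.

The function $1/\det(-\Delta+Q)$ has the same form. Indeed, along $Q_s=1+s(Q-1)$, Duhamel's formula shows that the logarithms of the zeta determinant and of $\det_2$ have the same second derivative, namely $-\operatorname{Tr}[((-\Delta+Q_s)^{-1}(Q-1))^2]$. At $s=0$ their first derivatives differ by a constant multiple of $z-1$, by homogeneity.

Choose $A_0$ and $m_0$ to match the two affine functions. Averaging over the field $\sqrt g\,\sigma$ and inverting the Fourier transform proves (C.1) in this case. It holds at every $u$, since both sides are continuous.

For a general potential, multiply the negative $v_k$ by a real parameter $t$. We have proved (C.1) for $t\le0$. By (9) and (11), its left side is entire and even in $\sqrt t$, hence entire in $t$. Its right side is the Laplace transform in $t$ of a positive measure. Such a transform is singular at a finite endpoint of its interval of convergence [20]. It therefore converges for all $t$, and (C.1) holds at $t=1$.

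Since $\sum\lambda_k^{-1}=\infty$, the event $\mathcal M<u$ has positive probability for every $u$. Hence $p>0$.

### C.2 Upper bounds

From (9), (11) and the Gaussian tails of $\sigma$, we have $q(u,g)\le B$ for $u\le0$ and $q(u,g)\le Be^{Bu^2}$ for $u\ge0$. This includes the first bound in (20).

The function $q(u,0)=A_0\,\mathbb P(\mathcal M<u)$ is increasing, and its Laplace transform is $1/\det(-\Delta+z)$. Thus $q(u,0)\le ze^{zu}/\det(-\Delta+z)$ for $z>0$. The heat expansion gives $-\log\det(-\Delta+z)=Vz^{3/2}/(6\pi)+O(z^{1/2})$ as $z\to\infty$. Choosing $z=(4\pi u/V)^2$, we find

$$
\tfrac94\alpha^2\log q(u,0)\le-(c_1+o(1))\frac{|u|^3}6\qquad(u\to-\infty).
$$

Hölder's inequality in (C.1) gives $q(u,1)\le q(u,0)^{4/5}q(u,5)^{1/5}$, which proves the second bound in (20).

### C.3 Concavity

If $v$ is constant, $q(u)$ is proportional to the distribution function of $\mathcal M$. Up to shifts, $\mathcal M$ is a limit of sums of independent exponential variables. Log-concavity is preserved under convolution, integration and limits, so $\log q$ is concave.

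Suppose next that $v_k\ge0$ for all $k\ge1$, and that these are not all zero. Then $Y(u-\mathcal M)\to\infty$ almost surely as $u\to\infty$, so $q(u)\to0$. If $\log q$ were concave on a half-line $[u_0,\infty)$, then $q$ would decay exponentially.

However, for every $s>0$ the event $\sum v_k(\operatorname{Re}w_k)^2/\lambda_k\le s$ has positive probability. So does its intersection with $|\mathcal M|+\sum v_k\varrho_k^2\le L$, if $L$ is large enough. On this intersection $Y(u-\mathcal M)\le L+4s(u+L)/V$. Hence $q(u)\ge c_se^{-4su/V}$ for large $u$. As $s$ is arbitrary, exponential decay is impossible.

Finally, suppose $v_j<0$ for some $j\ge1$. In (C.1), shift $w_j$ by $s\sqrt{\lambda_ju}$, where $s$ is small and fixed. Restrict to an event of positive probability on which $\mathcal M$, $w_j$ and

$$
\sum_{k\ge1}|v_k|\Big(\varrho_k^2+\frac{|w_k|^2}{\lambda_k}+\Big|\int f_kf_j\varphi\Big|^2\Big)
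$$

are bounded before the shift. The Gaussian weight changes by a factor $e^{-O(u)}$, the condensate becomes $\nu=(1-s^2)u+O(\sqrt u)$, and

$$
Y=\frac{u^2}2\sum_{k\ge1}v_k\Big(\int f_k\big(\sqrt{1-s^2}\,f_0+sf_j\big)^2\Big)^2+O(u^{3/2})=u^2\Big(\frac{2v_js^2}V+O(s^3)\Big)+O(u^{3/2}).
$$

Thus $\log q(u)\ge cu^2$ for large $u$. Again, $\log q$ is not concave on any half-line $[u_0,\infty)$.
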